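\documentclass[a4paper,10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\PT}{\textnormal{PT}}
\newcommand{\UTB}{\textnormal{UTB}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\INTtot}{\INT{\upharpoonright}_{\textnormal{tot}}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\df}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
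\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}

\begin{document}
\title{Truth and Resplendence in Uncountable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We take up the question, studied by Łełyk and Wcisło in \cite{MPT}, of which models can be expanded to a conservative theory of truth. For countable models the answer rests on the theorem that recursive saturation implies chronic resplendence. Our main result is that there is a resplendent structure which is not chronically resplendent. It can be expanded to every conservative theory of truth, but no such expansion is resplendent. By contrast, every resplendent model of $\PA$ has a resplendent expansion to $\CT^-$, and it is chronically resplendent if it satisfies the true $\Pi_1$ sentences. We also characterise, in all cardinalities, the models of $\PA$ expandable to $\CT^-+\INT$. It follows that an $\omega_1$-like or $\omega_1$-saturated model expands to $\CT^-$ if and only if it expands to $\UTB$. Finally, the nonstandard models expandable to $\PT^-$ with internal induction for total formulae are exactly the recursively saturated ones, which answers a question from \cite{MPT}.
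\end{abstract}

\section{Introduction}

\subsection{Expanding Models with a Truth Predicate}

A theory of truth may prove no new theorems about its base theory and still exclude some of its models. Łełyk and Wcisło \cite{MWT,MPT} use this to compare proof-theoretically conservative theories of truth over Peano Arithmetic: the fewer models of $\PA$ can be expanded to a theory, the stronger it is. The basic problem is then to say which models can be expanded to a given theory.

For the classical compositional theory $\CT^-$ and countable nonstandard models, the problem was solved by Kotlarski, Krajewski and Lachlan \cite{KKL,lachlan}: the expandable models are the recursively saturated ones. In uncountable models this fails. By a theorem of Smith \cite{smith}, the $\omega_1$-like, recursively saturated, rather classless models of Kaufmann and Shelah \cite{kaufmann,shelah} have no expansion to $\CT^-$. In this paper we ask how much of the countable theory survives in uncountable models.

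\subsection{Resplendence}

There is one class of models over which proof-theoretic conservativity always yields an expansion. Unless we say otherwise, languages are finite, structures are infinite, and definitions may use parameters.

\begin{definition}
A structure $M$ is \df{resplendent} if for every finite tuple $\bar a$ from $M$ and every sentence $\Phi$, possibly with new symbols, which is consistent with $\Th(M,\bar a)$, the structure $(M,\bar a)$ has an expansion satisfying $\Phi$. It is \df{chronically resplendent} if the expansion can always be chosen to be resplendent.
\end{definition}

The following results are due to Barwise, Schlipf and Ressayre \cite{BS,ressayre,schlipf}. The last item uses the theorem of Kleene and Craig--Vaught \cite{CV}. See also \cite[Chapter 15]{kaye}.

\begin{fact}\label{fact_resp}\leavevmode
\begin{enumerate}
\item Every countable recursively saturated structure is chronically resplendent.
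\item Every resplendent structure is recursively saturated.
\item A resplendent structure $M$ expands to a model of every recursively enumerable theory consistent with $\Th(M)$.
\end{enumerate}
\end{fact}

So in the countable case we can add a truth predicate, or any other consistent piece of structure, and keep the property which allowed us to add it. Is this so in general? In other words, is every resplendent structure chronically resplendent? This is an old question in the subject, and to the best of our knowledge it has remained open (see \cite{kossak}, and \cite{schmerl} for constructions of large chronically resplendent models). Our main result, Theorem \ref{th_main}, answers it negatively in ZFC.

\subsection{Compositional Truth and the Results}

\begin{convention}
The primitive logical symbols of the arithmetised language are $=,\neg,\vee,\exists$. The letters $\phi,\psi$ range over (codes of) arithmetical sentences, $\phi(v)$ over formulae with at most the variable $v$ free, and $s,s'$ over closed terms. We write $\num{x}$ for the numeral of $x$ and $\val{s}$ for the value of $s$.
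\end{convention}

We use the theories of \cite{MPT}.

\begin{definition}
$\PT^-$ extends $\PA$ by a predicate $T$ and the universal closures of the following axioms:
\begin{enumerate}
\item $T(s=s')\equiv \val{s}=\val{s'}$ and $T(\neg\, s=s')\equiv \val{s}\neq\val{s'}$;
\item $T(\phi\vee\psi)\equiv T\phi\vee T\psi$ and $T\neg(\phi\vee\psi)\equiv T\neg\phi\wedge T\neg\psi$;
\item $T\exists v\phi(v)\equiv\exists x\,T\phi(\num{x})$ and $T\neg\exists v\phi(v)\equiv\forall x\,T\neg\phi(\num{x})$;
\item $T\neg\neg\phi\equiv T\phi$;
\item $\val{s}=\val{s'}\rightarrow\bigl(T\phi(s)\equiv T\phi(s')\bigr)$.
\end{enumerate}
$\CT^-$ is $\PT^-$ with the further axiom $T\neg\phi\equiv\neg T\phi$. This axiom makes item 4 and the second halves of items 1--3 redundant.
\end{definition}

\begin{definition}
The axiom of \df{internal induction}, $\INT$, says that every $\phi(v)$ satisfies
\[T\phi(\num{0})\wedge\forall x\bigl(T\phi(\num{x})\rightarrow T\phi(\num{x+1})\bigr)\rightarrow\forall x\,T\phi(\num{x}).\]
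The axiom $\INTtot$ says this only of \df{total} formulae, that is, of those with $\forall x\bigl(T\phi(\num{x})\vee T\neg\phi(\num{x})\bigr)$. The theory $\UTB$ consists of $\PA$, full induction in the language with $T$, and the biconditionals
\[\forall s_1\ldots s_n\ \bigl(T\theta(s_1,\ldots,s_n)\equiv\theta(\val{s_1},\ldots,\val{s_n})\bigr)\]
for standard arithmetical formulae $\theta$.
\end{definition}

All these theories are proof-theoretically conservative over $\PA$, and $\PT^-$ proves the biconditionals of $\UTB$. The following implications are known for nonstandard models of $\PA$. The name of a theory stands for the property of being expandable to it.
\[
\begin{array}{c}
\text{chronically resplendent}\ \Longrightarrow\ \text{resplendent}\ \Longrightarrow\ \CT^-+\INT,\\[6pt]
\CT^-+\INT\ \Longrightarrow\ \left\{\begin{array}{c}\CT^-\\ \PT^-+\INT\end{array}\right\}\ \Longrightarrow\ \UTB\ \Longrightarrow\ \text{recursively saturated},\\[12pt]
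\text{recursively saturated}\ \Longrightarrow\ \PT^-+\INTtot\ \Longrightarrow\ \text{short recursively saturated}.
\end{array}
\]
That each of the theories in braces yields $\UTB$ is proved in \cite{MWT} and \cite{MPT}, respectively. The last line comes from \cite{CLW} and \cite{MPT}. We work through this picture from the bottom up.

In Section \ref{sect_tot} we show that the first implication of the last line reverses, as was asked in \cite{MPT}.

In Section \ref{sect_int} we characterise the models of arbitrary cardinality which expand to $\CT^-+\INT$. We deduce an uncountable version of the Kotlarski--Krajewski--Lachlan theorem: if a model has a countable nonstandard initial segment, or is $\omega_1$-saturated, then it expands to all four theories of the middle line or to none of them.

In Section \ref{sect_resp} we construct a resplendent graph which is not chronically resplendent. No resplendent expansion of it contains a theory of syntax, so none is a model of a theory of truth. We then show that models of $\PA$ behave better. For these our answer is complete only when the model satisfies the true $\Pi_1$ sentences.

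\section{Models of $\PT^-+\INTtot$}\label{sect_tot}

\begin{theorem}\label{th_tot}
A nonstandard model of $\PA$ expands to a model of $\PT^-+\INTtot$ if and only if it is recursively saturated.
\end{theorem}

The implication from right to left is proved in \cite{CLW}. For the converse we use a variant of the disjunctions with stopping conditions of \cite{CLW,MPT}, which go back to Smith \cite{smith}. From an omitted type they produce a total formula defining the standard cut.

\begin{proof}
Let $(M,T)\models\PT^-$ be nonstandard. Suppose that $(\phi_i(x))_{i\in\omega}$ is a recursive type, with its parameter written as a numeral, which is finitely realised but omitted in $M$. For $m\in M$ let $i(m)$ be the least $i$ with $M\models\neg\phi_i(m)$. The values $i(m)$ are standard and unbounded in $\omega$.

Prolong the type to a coded sequence $(\phi_i(x))_{i<c}$ of nonstandard length. Working in $M$, let $\delta_c$ be $0=0$ and, for $i<c$, let
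\[\delta_i(x,z):=\bigl(\neg\phi_i(x)\wedge z\leq\num{i}\bigr)\vee\bigl(\phi_i(x)\wedge\delta_{i+1}(x,z)\bigr).\]
Fix $m,n\in M$ and substitute $\num{m},\num{n}$ for $x,z$. Recall that $T$ is correct on instances of standard formulae and of their negations. For $i<i(m)$ the axioms of $\PT^-$ therefore give $T\delta_i\equiv T\delta_{i+1}$ and $T\neg\delta_i\equiv T\neg\delta_{i+1}$. For $i=i(m)$ they give $T\delta_i\equiv n\leq i$ and $T\neg\delta_i\equiv n>i$. Hence
\[T\delta_0(\num{m},\num{n})\equiv n\leq i(m)\qquad\text{and}\qquad T\neg\delta_0(\num{m},\num{n})\equiv n>i(m).\]
Let $\psi(z)$ be $\exists x\,\delta_0(x,z)$. Then $T\psi(\num{n})$ holds exactly for standard $n$, and $T\neg\psi(\num{n})$ holds exactly for nonstandard $n$. So $\psi$ is total and violates internal induction.
\end{proof}

\section{Models of $\CT^-+\INT$}\label{sect_int}

Łełyk and Wcisło extract an inductive partial truth predicate from a full one. In this section we go in the opposite direction.

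\begin{theorem}\label{th_kkl}
Let $M\models\PA$. Suppose that some nonstandard element of $M$ has only countably many predecessors, or that $M$ is $\omega_1$-saturated. If $M$ expands to a model of one of the theories
\[\UTB,\qquad \CT^-,\qquad \PT^-+\INT,\qquad \CT^-+\INT,\]
then it expands to a model of each of them.
\end{theorem}

An inductive partial truth predicate lets us unfold the truth conditions of any sentence for a fixed nonstandard number of steps. The difficulty is to decide where to stop, in such a way that a sentence and its immediate subformulae stop at the same places. We do this with binary trees which serve as clocks.

\begin{convention}
Let $\pair{a,b}$ be the Cantor code of $(a,b)$ plus one. This is a bijection between $M^2$ and $M\setminus\{0\}$, and $\pair{a,b}>a,b$. Thus every element of $M$ is a binary tree in the sense of $M$, with $0$ as the leaf. Its \df{height} is given by $\hgt 0=0$ and $\hgt\pair{a,b}=\max(\hgt a,\hgt b)+1$. Let $\pi_0,\pi_1$ be the projections, with $\pi_i0=0$. For a binary word $w$, let $\pi_w$ be the corresponding composition of projections.

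The \df{skeleton} of a formula is defined in $M$ as follows. It is $0$ for atomic formulae, and
\[\sk(\phi\vee\psi)=\pair{\sk\phi,\sk\psi},\qquad \sk(\neg\phi)=\sk(\exists v\phi)=\pair{\sk\phi,\sk\phi}.\]
Substituting terms does not change the skeleton.
\end{convention}

\begin{definition}
For $E\subseteq M^2$, let $E^+$ be the set of pairs $(t,\chi)$ such that $\chi$ is a sentence and one of the following holds:
\begin{enumerate}
\item $\chi$ is $s=s'$ and $\val{s}=\val{s'}$;
\item $t\neq0$, $\chi$ is $\neg\phi$, and $(\pi_0t,\phi)\notin E$;
\item $t\neq0$, $\chi$ is $\phi\vee\psi$, and $(\pi_0t,\phi)\in E$ or $(\pi_1t,\psi)\in E$;
\item $t\neq0$, $\chi$ is $\exists v\phi(v)$, and $(\pi_0t,\phi(\num{x}))\in E$ for some $x$.
\end{enumerate}
Let $E\res c=\{(t,\chi)\in E\mid\hgt t\leq c\}$. We call $E$ a \df{$c$-evaluation} if $E\res c=E^+\res c$. We call it \df{inductive} if $(M,E)$ satisfies full induction.
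\end{definition}

Whether $(t,\chi)\in E^+$ depends only on the part of $E$ below the height of $t$. Hence $\emptyset^+$ is a $0$-evaluation, and if $E$ is a $c$-evaluation, then $E^+$ is a $(c+1)$-evaluation and $E\res h$ is an $h$-evaluation for each $h\leq c$.

\begin{lemma}\label{lem_eval}
If $(M,T)\models\UTB$ is nonstandard, then $M$ has an inductive $c$-evaluation for some nonstandard $c$.
\end{lemma}

\begin{proof}
Iterating the operation $E\mapsto E^+$ gives a primitive recursive sequence of arithmetical formulae $e_n(x,y)$ such that $e_n$ defines an $n$-evaluation. By the biconditionals, $\{(t,\chi)\mid Te_c(\num{t},\num{\chi})\}$ is a $c$-evaluation for every standard $c$. By overspill this holds for a nonstandard $c$. The set is definable in $(M,T)$, so it is inductive.
\end{proof}

\begin{definition}
A \df{clock} on $M$ is a function $r\colon M\to M$, not necessarily definable, such that $r(0)=0$ and $r\pair{a,b}=\pair{r(a),r(b)}$ for all $a,b$.
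\end{definition}

The only definable clock is the identity. The next theorem shows that a clock is the only non-inductive ingredient ever needed for $\CT^-+\INT$.

\begin{theorem}\label{th_char}
A model $M\models\PA$ expands to a model of $\CT^-+\INT$ if and only if there are a clock $r$ and a set $E\subseteq M^2$ such that $E\res h$ is an inductive $h$-evaluation whenever $h=\hgt r(a)$ for some $a\in M$.
\end{theorem}

\begin{proof}
Given $r$ and $E$, put
\[T=\{\phi\mid (r(\sk\phi),\phi)\in E\}.\]
The axiom for atomic sentences is immediate. If $\chi$ is not atomic, then $r(\sk\chi)\neq0$, and its projections are the values of $r\circ\sk$ at the immediate subformulae of $\chi$. Since $\sk\phi(\num{x})=\sk\phi(v)$, clauses 2--4 in the definition of $E^+$ become the classical axioms for $\neg$, $\vee$ and $\exists$.

Next let $h=\hgt r(a)$. By induction on $\hgt t\leq h$ in $(M,E\res h)$, for all $\phi(v)$ and all $s,s'$ with equal values,
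\[(t,\phi(s))\in E\iff(t,\phi(s'))\in E.\]
This gives axiom 5. Finally, fix $\phi(v)$ and let $t=r(\sk\phi(v))$. The set $\{x\mid T\phi(\num{x})\}$ equals $\{x\mid(t,\phi(\num{x}))\in E\}$, so it is definable in $(M,E\res\hgt t)$. Hence $\INT$ holds.

Conversely, let $(M,T)\models\CT^-+\INT$. Fix a variable $v$, and for a formula $\gamma(v)$ of $M$ write $[\gamma]=\{x\mid T\gamma(\num{x})\}$. Let $\eta(v)$ be a standard formula with two additional unary predicates $P,P'$, applied only to variables other than $v$. Let $\eta[\gamma,\gamma']$ result from replacing each $P(u)$ by $\exists v(v=u\wedge\gamma)$ and each $P'(u)$ by $\exists v(v=u\wedge\gamma')$. External induction on the subformulae of $\eta$ gives the generalised commutativity of \cite{MPT}:
\begin{equation}\label{eq_comm}\tag{$*$}
\bigl[\eta[\gamma,\gamma']\bigr]=\{x\mid(M,[\gamma],[\gamma'])\models\eta(x)\}.
\end{equation}
This also holds with parameters, written as numerals. So by $\INT$, every structure $(M,[\gamma],[\gamma'])$ satisfies full induction.

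Code pairs $(t,E)$, where $t\in M$ and $E\subseteq M^2$, by subsets of $M$ in some arithmetical way. Call a set \emph{good} if it codes a pair $(t,E)$ in which $E$ is a $(\hgt t)$-evaluation. This is a first-order property of the set. Define an operation $F$ on pairs of sets as follows.
\begin{itemize}
\item If $X_0,X_1$ are good and code $(t_0,E_0),(t_1,E_1)$, then $F(X_0,X_1)$ codes $(\pair{t_0,t_1},E_i^+)$, where $i=0$ if $\hgt t_0\geq\hgt t_1$ and $i=1$ otherwise.
\item In all other cases, $F(X_0,X_1)$ codes $(0,\emptyset^+)$.
\end{itemize}
Every value of $F$ is good, and $F$ is defined by a standard formula $\eta$ as above.

We now use a recursion on formulae in the manner of Lachlan \cite{lachlan}; see also \cite{KW}. Let $\gamma_0$ be a standard formula defining the code of $(0,\emptyset^+)$, and define in $M$
\[\gamma_{\pair{a,b}}=\eta[\gamma_a,\gamma_b].\]
By \eqref{eq_comm}, $[\gamma_{\pair{a,b}}]=F([\gamma_a],[\gamma_b])$. Every nonzero element is a pair, so every $[\gamma_a]$ is good; no induction is needed for this. Let $[\gamma_a]$ code $(r(a),E_a)$. Only the first case in the definition of $F$ ever occurs, so $r$ is a clock.

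By induction on height in $(M,E_a,E_b)$, the sets $E_a$ and $E_b$ agree up to height $\min(\hgt r(a),\hgt r(b))$. Hence $E=\bigcup_a E_a\res\hgt r(a)$ satisfies $E\res\hgt r(a)=E_a\res\hgt r(a)$ for every $a$, and is as required.
\end{proof}

To prove Theorem \ref{th_kkl}, it remains to find clocks of small height.

\begin{lemma}\label{lem_clock}
Let $M$ be as in Theorem \ref{th_kkl} and let $c\in M$ be nonstandard. There is a clock $r$ with $\hgt r(a)\leq c$ for all $a\in M$.
\end{lemma}

We build the clock in steps. Call an equivalence relation $\approx$ on $M$ \df{admissible} if
\begin{enumerate}
\item[(A1)] $a\approx0$ only for $a=0$;
\item[(A2)] $a\approx b$ implies $\pi_ia\approx\pi_ib$ for $i=0,1$;
\item[(A3)] $a\not\approx\pi_wa$ for every $a\neq0$ and every nonempty standard word $w$.
\end{enumerate}
For instance, equality is admissible. Fix an admissible relation. A \df{partial clock} is a function $\rho\colon D\to M$ such that $D$ contains $0$ and is closed under $\approx$, $\pi_0$ and $\pi_1$, the function $\rho$ is constant on $\approx$-classes, $\rho(0)=0$, and $\rho(b)=\pair{\rho(\pi_0b),\rho(\pi_1b)}$ for nonzero $b\in D$. Note that $\rho$ commutes with the projections.

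Given such $\rho$, an element $a\in M$ and $n\in\omega$, call $x\in M$ \df{$n$-suitable} if for all words $w,u$ of length at most $n$:
\begin{enumerate}
\item[(S1)] if $\pi_wa\approx\pi_ua$, then $\pi_wx=\pi_ux$;
\item[(S2)] if $\pi_wa\in D$, then $\pi_wx=\rho(\pi_wa)$;
\item[(S3)] if $\pi_wa\neq0$, then $\pi_wx\neq0$.
\end{enumerate}
The first part of the next lemma adapts the finite step of the construction of Enayat and Visser \cite{EV}.

\begin{lemma}\label{lem_step}
Let $\rho\colon D\to M$ be a partial clock and let $a\in M$.
\begin{enumerate}
\item Suppose that $\hgt\rho(\pi_wa)\leq h$ for all standard $w$ with $\pi_wa\in D$. Then for every $n\in\omega$ there is an $n$-suitable $x$ with $\hgt x\leq h+2^{n+1}$.
\item If $x$ is $n$-suitable for all $n\in\omega$, then $\rho$ extends to a partial clock on
\[D\cup\{b\mid b\approx\pi_wa\text{ for some standard }w\}\]
whose new values have height at most $\hgt x$.
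\end{enumerate}
\end{lemma}

\begin{proof}
1. By (A2), the projections act on $\approx$-classes. Let $\mathcal F$ be the set of classes of those $\pi_wa$, for $|w|\leq n$, which lie outside $D$. We define $\sigma$ on the classes of the elements $\pi_wa$ with $w$ standard. On classes contained in $D$, let it agree with $\rho$. For $C\in\mathcal F$, let
\[\sigma(C)=\pair{\sigma(\pi_0C),\sigma(\pi_1C)}.\]
On the remaining classes let it be $0$. The recursion is well founded, because $\mathcal F$ is finite and by (A3) contains no cycle of projections.

Let $x$ be the value of $\sigma$ at the class of $a$. By induction on $|w|\leq n$, the element $\pi_wx$ is the value of $\sigma$ at the class of $\pi_wa$. This gives (S1)--(S3). Moreover, $\hgt x\leq h+|\mathcal F|\leq h+2^{n+1}$.

2. For $b\approx\pi_wa$ put $\rho(b)=\pi_wx$. By (S1) and (S2) this is a well-defined extension of $\rho$. By (A2) its domain is closed under the projections, and it commutes with them. If $b\neq0$, then $\rho(b)\neq0$ by (A1) and (S3), so $\rho(b)=\pair{\rho(\pi_0b),\rho(\pi_1b)}$.
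\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_clock}]
Fix a nonstandard $e$ with $e^2\leq c$.

\emph{Case 1: $M$ is $\omega_1$-saturated.} Let $\approx$ be equality, and let
\[J=\{h\in M\mid nh\leq c\text{ for all }n\in\omega\}.\]
This initial segment contains $e$ and is closed under addition. By saturation, each countable subset of $J$ has an upper bound in $J$.

By Zorn's Lemma, there is a maximal partial clock $\rho\colon D\to M$ among those whose values have heights in $J$. Let $a\in M$. Some $h\in J$ satisfies the assumption of Lemma \ref{lem_step}.1. So the conditions ``$x$ is $n$-suitable and $\hgt x\leq h+e$'', for $n\in\omega$, form a finitely realised type with countably many parameters. Realise it and apply Lemma \ref{lem_step}.2. By maximality, $a\in D$. Thus $\rho$ is a clock.

\emph{Case 2: some nonstandard element has countably many predecessors.} We first find an admissible relation with countably many classes. Let $d$ be nonstandard. Working in $M$, colour the elements greedily: let $k(0)=0$, and for $a\neq0$ let $k(a)$ be the least positive number different from all $k(\pi_wa)$ with $1\leq|w|\leq d$. Then $k(a)<2^{d+1}$. For $j\leq d$, define in $M$
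\[a\sim_jb\iff k(\pi_wa)=k(\pi_wb)\text{ for all words $w$ of length at most $j$}.\]
Externally, let $a\approx b$ if $a\sim_{d-n}b$ for some $n\in\omega$. This is an increasing union of equivalence relations. It satisfies (A1), since only $0$ has colour $0$. It satisfies (A2), since $a\sim_jb$ implies $\pi_ia\sim_{j-1}\pi_ib$. It satisfies (A3) by the choice of $k$.

The $\sim_d$-class of an element is determined by a coded sequence of fewer than $2^{d+1}$ colours. The codes of such sequences are bounded by a primitive recursive function of $d$. By overspill we can choose $d$ nonstandard and so small that this bound has countably many predecessors. Then $\sim_d$, and hence $\approx$, has countably many classes. Let $a_0=0,a_1,a_2,\ldots$ represent all the $\approx$-classes.

We construct partial clocks $\rho_0\subseteq\rho_1\subseteq\ldots$ such that $\rho_m$ has domain
\[D_m=\{b\mid b\approx\pi_ua_j\text{ for some $j\leq m$ and some standard $u$}\}\]
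and takes values of height at most $me$. Let $\rho_0(0)=0$. Given $\rho_m$, put $a=a_{m+1}$ and $x_j=\rho_m(a_j)$ for $j\leq m$. Then $\rho_m(b)=\pi_ux_j$ whenever $b\approx\pi_ua_j$. Let $\Theta(n,x)$ be the arithmetical formula, with finitely many parameters, which says that $\hgt x\leq(m+1)e$ and that for all $j\leq m$ and all words $w,u$ of length at most $n$,
\begin{align*}
\pi_wa\sim_{d-n}\pi_ua&\ \rightarrow\ \pi_wx=\pi_ux,\\
\pi_wa\sim_{d-n}\pi_ua_j&\ \rightarrow\ \pi_wx=\pi_ux_j,\\
\pi_wa\neq0&\ \rightarrow\ \pi_wx\neq0.
\end{align*}
For standard $n$ the relation $\sim_{d-n}$ is contained in $\approx$, so Lemma \ref{lem_step}.1 gives $M\models\exists x\,\Theta(n,x)$. By overspill, $\Theta(n,x)$ holds for some $x$ and some nonstandard $n<d$. For this $n$, the relation $\approx$ is contained in $\sim_{d-n}$. Hence $x$ satisfies (S1)--(S3) for all standard words, and Lemma \ref{lem_step}.2 gives $\rho_{m+1}$.

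The union of the $\rho_m$ is a clock, and its values have height at most $e^2\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_kkl}]
The theory $\CT^-+\INT$ contains $\CT^-$ and $\PT^-+\INT$. A model which expands to either of these expands to $\UTB$, by \cite{MWT} and \cite{MPT}. If $M$ expands to $\UTB$, take an inductive $c$-evaluation from Lemma \ref{lem_eval} and a clock from Lemma \ref{lem_clock}. By Theorem \ref{th_char}, $M$ expands to $\CT^-+\INT$.
\end{proof}

Theorem \ref{th_kkl} covers all $\omega_1$-like models. The Kaufmann--Shelah models show that recursive saturation cannot be added to its list of equivalent conditions. Here are two further consequences. The first should be compared with the end-extension theorem of Wcisło \cite{collection} for countable models of $\CT^-+\INT$, which yields $\omega_1$-like models.

\begin{corollary}\leavevmode
\begin{enumerate}
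\item For every uncountable cardinal $\kappa$, every countable recursively saturated model of $\PA$ has a $\kappa$-like elementary end extension which expands to $\CT^-+\INT$.
\item Every ultraproduct of models of $\PA$ by a nonprincipal ultrafilter on $\omega$ expands to $\CT^-+\INT$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Expand the model to $\UTB$ by Fact \ref{fact_resp}. The MacDowell--Specker theorem applies to models of $\UTB$, since they satisfy full induction in a countable language (see \cite{KS}). Iterating it $\kappa$ times gives a $\kappa$-like elementary end extension, to which Theorem \ref{th_kkl} applies.

2. In the $n$-th factor take the definable $n$-evaluation. The ultraproduct of these sets is an inductive $c$-evaluation for a nonstandard $c$. The model is $\omega_1$-saturated, so Lemma \ref{lem_clock} and Theorem \ref{th_char} apply.
\end{proof}

\section{Resplendent Models of Truth}\label{sect_resp}

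We now reach the top of the picture. A resplendent model has all the expansions considered so far, and the question is whether they can be chosen resplendent. Call a structure \df{uniformly finite} if for each formula $\delta(x,\bar z)$ there is a finite bound on the sizes of the finite sets of the form $\{x\mid\delta(x,\bar b)\}$.

\begin{theorem}\label{th_main}
There is a resplendent graph $G$ all of whose resplendent expansions are uniformly finite. In particular, $G$ is not chronically resplendent.
\end{theorem}

The graph will be an ultrapower of a large random graph. The ultrapower stays resplendent because no definable set reveals how small its pseudofinite subsets are. We will show that any ordering of the vertices which resembles $\omega$ does reveal this. Small pseudofinite sets were first used by Keisler \cite{keisler} to show that certain ultrapowers are not saturated.

Write $\cont=2^{\aleph_0}$. A vertex \df{separates} $Y$ from $X$ if it is adjacent to every element of $Y$ and to no element of $X$. The theory of the random graph is complete and has quantifier elimination, and in its models any two disjoint finite sets can be separated.

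\begin{lemma}\label{lem_H}
There is a resplendent model $H$ of the theory of the random graph in which any two disjoint sets of size at most $\cont$ can be separated.
\end{lemma}

\begin{proof}
Starting from any model of this theory, build a chain $(H_\alpha)_{\alpha<\cont^+}$ of structures in increasing, possibly infinite, languages. Each $H_\alpha$ is to be elementary in the corresponding reducts of the later ones. At limits take unions.

Given $H_\alpha$, add the following to its elementary diagram. For every tuple $\bar a$ and every sentence $\Phi$ consistent with the theory of the graph $H_\alpha$ with parameters $\bar a$, add a copy of $\Phi$ whose new symbols are fresh. For every pair of disjoint subsets of $H_\alpha$, add a constant and the sentences saying that it separates them. The result is consistent, by compactness and Robinson's joint consistency theorem. Let $H_{\alpha+1}$ be a model of it.

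Every subset of the union of size at most $\cont$ lies in some $H_\alpha$. So the graph reduct of the union is as required.
\end{proof}

Fix such an $H$ and a nonprincipal ultrafilter $U$ on $\omega$, and let $G=H^\omega/U$. For $x\in G$, let $(x(n))_{n\in\omega}$ be a fixed representative.

\begin{lemma}\label{lem_Gresp}
$G$ is resplendent.
\end{lemma}

\begin{proof}
Let $\Phi$ be consistent with $\Th(G,\bar a)$. The type of $\bar a$ is isolated by a quantifier-free formula, so $(H,\bar a(n))\equiv(G,\bar a)$ for $U$-almost all $n$. For these $n$, expand $(H,\bar a(n))$ to a model of $\Phi$, and for the other $n$ expand it arbitrarily. The ultraproduct of the expansions is an expansion of $(G,\bar a)$ satisfying $\Phi$.
\end{proof}

\begin{lemma}\label{lem_sep}\leavevmode
\begin{enumerate}
\item Every subset of $G$ of size at most $\cont$ has a common neighbour. In particular, $|G|>\cont$.
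\item For every countably infinite $A\subseteq G$ there is $Y\supseteq A$ with $|Y|\leq\cont$ such that
\begin{enumerate}
\item no vertex separates $A$ from $Y\setminus A$;
\item if $|X|\leq\cont$ and $X\cap Y=\emptyset$, then some vertex separates $Y$ from $X$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $X$, choose for each $n$ a common neighbour of $\{x(n)\mid x\in X\}$ in $H$. This sequence represents a common neighbour of $X$. It lies outside $X$, since there are no loops.

2. Let $A=\{a_k\mid k\in\omega\}$, let $Y_n=\{a_k(n)\mid k\leq n\}$, and let $Y=\prod_nY_n/U$. Then $A\subseteq Y$ and $|Y|\leq\cont$.

For any vertex $b$, the set of neighbours of $b$ in $Y$ is an ultraproduct of finite sets. By $\omega_1$-saturation of ultraproducts, it is finite or uncountable. So it is not $A$, which proves (a).

For (b), let $X_n=\{x(n)\mid x\in X\}\setminus Y_n$ and choose $b_n\in H$ separating $Y_n$ from $X_n$. If $x\in X$, then $x\notin Y$, so $x(n)\in X_n$ for $U$-almost all $n$. Hence the vertex represented by $(b_n)_{n\in\omega}$ separates $Y$ from $X$.
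\end{proof}

\begin{definition}
A \df{listing} of a graph is a linear order $<$ on its vertices such that
\begin{enumerate}
\item[(L1)] there is a least element, and every element has an immediate successor;
\item[(L2)] for every $b$ there is a least vertex not adjacent to $b$;
\item[(L3)] for all $c,d$, some vertex separates $\{x\mid x<c\}$ from $\{x\mid c\leq x\leq d\}$.
\end{enumerate}
\end{definition}

Being a listing is expressed by one sentence. Every ordering of the countable random graph in type $\omega$ is a listing.

\begin{lemma}\label{lem_listing}
In every listing of $G$, some vertex has infinitely many, but at most $\cont$, predecessors.
\end{lemma}

\begin{proof}
First, every set $X$ of size at most $\cont$ is bounded. Indeed, for $d\in X$, (L3) with $c$ the least element gives a vertex $g(d)$ adjacent to no $x\leq d$. By Lemma \ref{lem_sep}.1 the vertices $g(d)$ have a common neighbour, and it must exceed every $d\in X$.

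Let $A$ be the set of vertices with finitely many predecessors. By (L1) it is a countably infinite initial segment. Take $Y\supseteq A$ from Lemma \ref{lem_sep}.2, and let $d$ be an upper bound of $Y$. We claim that
\begin{equation}\label{eq_coin}\tag{$**$}
\text{for every $c\notin A$ there is $y\in Y\setminus A$ with $y<c$.}
\end{equation}
If this failed for $c$, we would have $A\subseteq\{x\mid x<c\}$ and $Y\setminus A\subseteq\{x\mid c\leq x\leq d\}$. By (L3) some vertex would separate $A$ from $Y\setminus A$, contrary to (a).

Suppose that the lemma fails. Then every $y\in Y\setminus A$ has more than $\cont$ predecessors, so we can choose $x_y<y$ with $x_y\notin Y$. By (b), some vertex $b$ separates $Y$ from $\{x_y\mid y\in Y\setminus A\}$. Let $c$ be the least vertex not adjacent to $b$. Since $A\subseteq Y$, we have $c\notin A$. By \eqref{eq_coin} there is $y\in Y\setminus A$ with $x_y<y<c$. But $x_y$ is not adjacent to $b$, which contradicts the choice of $c$.
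\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
By Lemma \ref{lem_Gresp}, $G$ is resplendent. Let $G^+$ be a resplendent expansion of $G$. Every infinite set definable in $G^+$ has cardinality $|G|>\cont$. Indeed, the statement that a new function maps this set bijectively onto the universe can be satisfied over a countable elementary submodel, and so over $G^+$.

Suppose that the sets $D_{\bar z}=\{x\mid\delta(x,\bar z)\}$ in $G^+$ include arbitrarily large finite ones. Let $\Phi$ be the sentence, with new symbols $<$ and $f$, which says the following.
\begin{enumerate}
\item $<$ is a listing.
\item For every $\bar z$, the function $f(\bar z,\cdot)$ maps $D_{\bar z}$ bijectively onto a downward closed set. Call $y$ a \emph{size} if this set is $\{x\mid x<y\}$ for some $\bar z$.
\item For every $c$, if there is a size $\leq c$, then there is a greatest size $\leq c$.
\end{enumerate}
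A countable elementary submodel of $G^+$, ordered in type $\omega$, expands to a model of $\Phi$. Hence so does $G^+$.

In this expansion, let $c$ be the vertex given by Lemma \ref{lem_listing}. There are sizes with arbitrarily large finite numbers of predecessors, and they all lie below $c$. So the greatest size $y\leq c$ has infinitely many, but at most $\cont$, predecessors. The corresponding set $D_{\bar z}$ is definable in $G^+$, infinite, and of cardinality at most $\cont$. This is a contradiction, so $G^+$ is uniformly finite.

Finally, the sentence ``$<$ is a listing'' is consistent with $\Th(G)$, and in each of its models the formula $x<z$ violates uniform finiteness. So $G$ is not chronically resplendent.
\end{proof}

A truth predicate for a base theory without coding has to come with its own theory of syntax, as in \cite{CV}. We take this to include at least a copy of Robinson's arithmetic Q. In a model of Q, the formula $x\leq z$ violates uniform finiteness. Together with Fact \ref{fact_resp}.3, this gives the following.

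\begin{corollary}
Let $\Th$ be a recursively enumerable theory of truth and syntax which is proof-theoretically conservative over the theory of the random graph. Then $G$ expands to a model of $\Th$, but not to a resplendent one.
\end{corollary}

\subsection{Resplendent Models of $\PA$}

A model of $\PA$ has its syntax built in, so the obstacle just found does not arise. For such models we have a positive result.

\begin{theorem}\label{th_pa}
Let $M\models\PA$ be resplendent and let $a\in M$. Let $\Th$ be a recursively enumerable theory whose language contains that of $\PA$ and a constant for $a$. Suppose that $M\models\Con(\Gamma)$ for every finite $\Gamma\subseteq\Th\cup\Th(M,a)$. Then $(M,a)$ has a resplendent expansion to a model of $\Th$.
\end{theorem}

We define the required model inside $M$, and use resplendence to carry it back to $M$ along an isomorphism. A related link between isomorphisms and resplendence appears in the work of Jin and Shelah on nonstandard universes \cite{JS}. We need a standard observation.

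\begin{lemma}\label{lem_def}
An infinite structure $K$ which is definable in a resplendent structure $M$ is resplendent.
\end{lemma}

\begin{proof}
Let $\Phi$ be consistent with $\Th(K,\bar b)$. Choose a countable recursively saturated $M^*\preceq M$ containing $\bar b$ and the parameters $\bar p$ used to define $K$. The same formulae define in $M^*$ a countable recursively saturated $K^*$ with $(K^*,\bar b)\equiv(K,\bar b)$. By Fact \ref{fact_resp}.1, $(K^*,\bar b)$ expands to a model of $\Phi$. So the relativisation of $\Phi$ to $K$ is consistent with $\Th(M,\bar p,\bar b)$, and we apply the resplendence of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_pa}]
By Craig's trick we may assume that $\Th$ is recursive. Since $M$ is recursively saturated, the set $\Sigma=\Th\cup\Th(M,a)$ is coded in $M$. By overspill there is an $M$-finite set $p$ of sentences which includes $\Sigma$ and satisfies $M\models\Con(p)$. The arithmetised completeness theorem gives a structure $K\models\Sigma$ which, together with its satisfaction relation, is definable in $M$ from $p$. Let $(K_0,b)$ be its reduct to the language of $(M,a)$.

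Choose a countable recursively saturated $M^*\preceq M$ containing $a$ and $p$, and let $(K_0^*,b)$ be defined in $M^*$ by the same formulae. It has the following properties.
\begin{enumerate}
\item $(K_0^*,b)\equiv(M^*,a)$, because $\Th(M,a)\subseteq\Sigma$.
\item $K_0^*$ is recursively saturated, by overspill applied to its satisfaction relation in $M^*$.
\item $K_0^*$ has the same standard system as $M^*$, because the values of numerals embed the nonstandard model $M^*$ as an initial segment of $K_0^*$.
\end{enumerate}
Countable recursively saturated models of $\PA$ with a distinguished element are isomorphic if they have the same complete theory and the same standard system (see \cite{kaye,KS}). So $(M^*,a)\cong(K_0^*,b)$.

Thus the sentence ``$F$ is an isomorphism from $(M,a)$ onto $(K_0,b)$'' is consistent with $\Th(M,a,p)$. By resplendence such an $F$ exists. Pulling the remaining symbols of $K$ back along $F$ gives an expansion of $(M,a)$ isomorphic to $K$. It satisfies $\Th$, and it is resplendent by Lemma \ref{lem_def}.
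\end{proof}

\begin{corollary}
Let $M\models\PA$ be resplendent.
\begin{enumerate}
\item $M$ has a resplendent expansion to a model of $\CT^-$.
\item If $M$ satisfies all true $\Pi_1$ sentences, then $M$ is chronically resplendent.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Let $\tau$ be the conjunction of the truth axioms of $\CT^-$, and take $a=0$. Each finite subset of $\CT^-\cup\Th(M)$ follows from $I\Sigma_n+\theta+\tau$ for some $n\geq1$ and some $\theta\in\Th(M)$. Since $\PA$ is essentially reflexive, $M\models\Con(I\Sigma_n+\theta)$. The formalised conservativity theorem for $\CT^-$ \cite{EV,ELW} gives
\[\PA\vdash\Con(I\Sigma_n+\theta)\rightarrow\Con(I\Sigma_n+\theta+\tau).\]
So Theorem \ref{th_pa} applies.

2. Tuples can be coded by single elements. If $\Phi$ is consistent with $\Th(M,a)$, then for each finite $\Gamma\subseteq\{\Phi\}\cup\Th(M,a)$ the sentence $\Con(\Gamma)$ is a true $\Pi_1$ sentence. Again Theorem \ref{th_pa} applies.
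\end{proof}

We do not know whether the assumption on $\Pi_1$ sentences can be dropped. A natural test case is whether every resplendent model of $\PA+\neg\Con(\PA)$ has a resplendent expansion to $\CT^-+\INT$.

\end{document}
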